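# The Complexity of the Tutte Polynomial over Finite Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of evaluating the Tutte polynomial at every point $(x,y)$ over every finite field, both for planar graphs and for all graphs. Let $p$ be the characteristic, and let $q=(x-1)(y-1)$. For planar graphs the evaluation takes polynomial time if $q\in\{1,2\}$, or if $(x,y)$ is one of

> $(1,1)$, $(-1,-1)$, and $(\omega,\omega^2)$ with $\omega^2+\omega+1=0$.

At every other point it is $\#_p\mathsf P$-hard. For general graphs the easy points are those inherited from characteristic $0$, together with one new family: the line $y=1$ in characteristic $2$. The proof replaces polynomial interpolation by an exact planar crossover box. One corollary is:

> Counting the four-colorings of a planar graph modulo $p$ is $\#_p\mathsf P$-hard for every prime $p\ge5$.

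**Key words.** Tutte polynomial, planar graphs, modular counting, crossover box, dichotomy

**AMS subject classifications.** 68Q17, 05C31

## 1. Introduction

The exact evaluation of the Tutte polynomial is well understood in characteristic $0$. Jaeger, Vertigan and Welsh [JVW90] classified the points at which it is $\#\mathsf P$-hard, and Vertigan [Ve05] did the same for planar graphs. A second line of work concerns counting modulo a prime [Fa08, GHLX11, BK22]. There a hard problem can become easy unexpectedly, as in Valiant's algorithm for a planar satisfiability problem modulo $7$ [Va06]. A third line concerns reductions to planar instances that preserve the number of solutions. Hunt, Marathe, Radhakrishnan and Stearns [HMRS98] obtained such reductions by showing that Lichtenstein's crossover box [Li82] is parsimonious. We use their method to extend the first line of work to the setting of the second, and prove that

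> **over every finite field, each evaluation of the Tutte polynomial is either polynomial time computable or $\#_p\mathsf P$-hard, and the same holds for planar graphs.**

Annan [An94] began the study of the Tutte polynomial modulo a prime, and Goodall [Go04] continued it. They proved hardness at certain points over prime fields. Other cases for general graphs follow from the modular dichotomies for Boolean constraints [GHLX11] and for graph homomorphisms [BK22]. To our knowledge, no complete classification was known for either planar or general graphs. Recent work on planar spin systems [GZ26, LM26] concerns approximate or exact counts in characteristic $0$, and not their residues.

The proofs in characteristic $0$ do not carry over. They interpolate a polynomial of growing degree, and a fixed finite field has too few elements for this. A crossover box of constant size avoids the difficulty. Our results are as follows.

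1. For $q\notin\{1,2\}$, the random-cluster model has a parsimonious planar crossover box (Theorem 3.3). It carries a connection from north to south and one bit from west to east.
2. Apart from an explicit list of points, the edge weights obtainable by series and parallel composition form a subfield (Lemma 4.1).
3. The planar problem is hard at every point that is not inherited from an easy point in characteristic $0$ (Theorem 4.2).
4. For general graphs there is exactly one further easy family (Theorem 4.4). In characteristic $2$, for every $x\notin\{0,1\}$, the value $T(G;x,1)$ is easy to compute and $T(G;1,x)$ is hard.

As corollaries, we determine the primes modulo which it is hard to count the colorings, forests and acyclic orientations of a planar graph.

| No. | Point | All graphs | Planar graphs |
|---|---|---|---|
| 1 | $q=1$ | easy [JVW90] | easy |
| 2 | $(1,1)$, $(-1,-1)$, $(\omega,\omega^2)$ | easy [JVW90] | easy |
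| 3 | $(0,-1)$, $(-1,0)$, $(i,-i)$ | easy [JVW90] | easy |
| 4 | $p=2$ and $y=1$ | easy * | easy |
| 5 | other points with $q=2$ | hard * | easy [Fi66, Ka63] |
| 6 | all remaining points | hard * | hard * |

**Table 1.** The classification; use the first row that applies. Here $i$ and $\omega$ range over the solutions of $i^2=-1$ and $\omega^2+\omega+1=0$ in the field. "Easy" means polynomial time and "hard" means $\#_p\mathsf P$-hard. A star marks an entry proved here in full; some individual hard points over prime fields were known.

Besides [HMRS98], we borrow several ideas.

- Series and parallel composition are the stretchings and thickenings of [JVW90].
- The matrices in §3 are standard representations of the Temperley–Lieb algebra [TL71].
- Confining a computation to a two-dimensional representation of that algebra is familiar from work on quantum computation [AAEL07, Ku15].
- Goldberg and Jerrum [GJ12] reduce planar independent set problems to approximating the planar Tutte polynomial.
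- The use of finite order in place of interpolation is standard in modular counting [Fa08, GHLX11].

Section 2 gives the definitions. Section 3 constructs the crossover box and derives hardness for weighted graphs. Section 4 removes the weights and proves both classifications. Section 5 gives the corollaries, and §6 lists open problems.

## 2. Definitions and preliminaries

Throughout, $F$ is a fixed finite field of characteristic $p$, and $(x,y)\in F^2$ is fixed. We put
$$q=(x-1)(y-1),\qquad v=y-1,\qquad 0^0=1.$$
Graphs may have loops and parallel edges. For a graph $G=(V,E)$ and $A\subseteq E$, let $k(A)$ be the number of components of $(V,A)$.

**Definition 2.1.** The *Tutte polynomial* of $G$ is
$$T(G;x,y)=\sum_{A\subseteq E}(x-1)^{k(A)-k(E)}(y-1)^{|A|-|V|+k(A)}.$$
$\mathrm{Tutte}(x,y)$ is the problem of computing this element of $F$ from $G$. Its restriction to planar graphs is $\text{Pl-Tutte}(x,y)$.

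The polynomial is multiplicative over components. If $G^*$ is the dual of a plane graph $G$, then $T(G;x,y)=T(G^*;y,x)$.

**Definition 2.2.** A problem is *$\#_p\mathsf P$-hard* if, for every $f\in\#\mathsf P$, the residue $f\bmod p$ can be computed in polynomial time with an oracle for the problem.

Such a problem has no polynomial time algorithm unless $\mathsf{NP}=\mathsf{RP}$ [VV86]. Conversely, the number of sets $A$ with given $|A|$ and $k(A)$ is a $\#\mathsf P$ function, and its residues modulo $p$ determine $T(G;x,y)$. So our hardness results give the exact complexity.

**Definition 2.3.** If each edge $e$ has a weight $w_e\in F$, the *random-cluster sum* of $G$ is
$$Z(G)=\sum_{A\subseteq E}q^{k(A)-1}\prod_{e\in A}w_e .$$

When every weight equals $v$, comparing terms gives
$$Z(G)=q^{k(E)-1}\,v^{|V|-k(E)}\,T(G;x,y). \tag{2.1}$$

**Definition 2.4.** A *gadget* is a weighted plane graph with distinguished *terminals* on its outer face. For an edge set $A$, let $\pi_A$ be the partition of the terminals induced by the components of $(V,A)$. Let $\kappa(A)$ be the number of components containing no terminal. The *signature* of the gadget is the formal sum
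$$\sum_A q^{\kappa(A)}\Big(\prod_{e\in A}w_e\Big)\,\pi_A .$$

We write partitions by their blocks. For example, an edge $st$ of weight $w$ has signature $[s|t]+w[st]$.

Suppose $G$ is formed by gluing gadgets along their terminals. Then $Z(G)$ is obtained by choosing one term from each signature, merging overlapping blocks to get a partition $\pi$, and summing the product of the coefficients times $q^{|\pi|-1}$. The signature of a glued gadget is obtained in the same way, except that each block containing no remaining terminal is replaced by a factor $q$.

**Definition 2.5.** A weight $w\in F$ is *available* if some two-terminal gadget, all of whose edges have weight $v$, has signature $c\,([s|t]+w[st])$ with $c\neq0$.

Substituting such a gadget for an edge of weight $w$ preserves planarity and multiplies $Z$ by $c$. Since $F$ is finite, a fixed list of gadgets suffices. By (2.1), computing $Z$ with available weights therefore reduces to $\mathrm{Tutte}(x,y)$, and planar instances go to planar instances.

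We use two known results. An instance of Pl-1-Ex3MonoSat is a set of clauses, each consisting of three distinct unnegated variables, whose variable–clause incidence graph is planar. A *solution* makes exactly one variable of each clause true.

**Theorem 2.6** [HMRS98, §3]. *For every $f\in\#\mathsf P$ there is a polynomial time map sending each input $z$ to an instance of Pl-1-Ex3MonoSat with exactly $f(z)$ solutions.*

**Theorem 2.7.** *The following algebraic numbers can be computed exactly in polynomial time.*

1. [JVW90, Ve98] *The value of $T(G)$, for any graph $G$, at the complex points $(1,1)$, $(-1,-1)$, $(0,-1)$, $(-1,0)$, $(i,-i)$ and $(\omega,\omega^2)$, where $i^2=-1$ and $\omega^2+\omega+1=0$.*
2. [Fi66, Ka63] *The sum $\sum_A2^{k(A)-1}w^{|A|}$, for planar $G$ and any fixed algebraic number $w$.*

## 3. Basic planar constructions

In this section $K$ is a subfield of $F$ containing $q$, and edges may have any weight in $K$.

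**Definition 3.1.** A *box* is a gadget with terminals $a$ (north), $t$ (east), $b$ (south) and $s$ (west), in this cyclic order. We allow $s$ and $t$ to be the same vertex. The *product* $XY$ is formed by placing $X$ to the west of $Y$, identifying the north terminals, identifying the south terminals, and identifying the east terminal of $X$ with the west terminal of $Y$.

We name the partitions of $\{a,b,s,t\}$ as follows.

- $\mathbf 1$ is the partition $[st|a|b]$.
- For $g,h\in\{a,b,\circ\}$, the partition $\langle g,h\rangle$ has $a$ and $b$ in different blocks, $s$ in the block of $g$, and $t$ in the block of $h$. The state $\circ$ means that the terminal forms a block by itself.
- For $g,h\in\{a,\circ\}$, the partition $\langle g,h\rangle'$ is defined in the same way, but with $a$ and $b$ in the same block.

This accounts for $1+9+4=14$ partitions. The fifteenth, $[st|ab]$, cannot occur in a plane box. So the signature of a box $X$ has the form
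$$c(X)\,\mathbf 1+\sum_{g,h}M(X)_{gh}\langle g,h\rangle+\sum_{g,h}M'(X)_{gh}\langle g,h\rangle' .$$
With the states ordered as $a,b,\circ$ and as $a,\circ$, put
$$\Gamma=\begin{pmatrix}1&0&1\\0&1&1\\1&1&q\end{pmatrix},\qquad \Delta=\begin{pmatrix}1&1\\1&q\end{pmatrix}.$$
Then $\det\Gamma=q-2$ and $\det\Delta=q-1$.

**Definition 3.2.** A box $X$ is a **crossover box** if $c(X)=0$ and $M(X)=0$. It is **parsimonious** if, in addition, $M'(X)=\Delta^{-1}$.

Every term of a crossover box connects north to south. The only information passing between west and east is whether a terminal belongs to that connection. The proof below shows that a parsimonious box acts on this bit as the identity matrix.

**Theorem 3.3.** *If $q\notin\{1,2\}$, there is a parsimonious crossover box with weights in $K$.*

*Proof.* Let $\overline M(X)$ be the $2\times2$ matrix obtained from $M(X)$ by merging state $b$ into state $a$, in both rows and columns, and then adding $M'(X)$. Define
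$$\rho_3(X)=c(X)I+M(X)\Gamma,\qquad \rho_2(X)=c(X)I+\overline M(X)\Delta .$$

**Claim 3.4.** *The maps $c$, $\rho_3$ and $\rho_2$ are multiplicative.*

*Proof.* The partition $\mathbf 1$ is the identity for gluing. Consider $\langle g,h\rangle\langle g',h'\rangle$. The middle vertex is isolated exactly when $h=g'=\circ$, and it joins $a$ to $b$ exactly when $\{h,g'\}=\{a,b\}$. In the latter case the product is a primed partition and $\Gamma_{hg'}=0$. In all other cases the product is $\Gamma_{hg'}\langle g,h'\rangle$. A product with a primed factor is a multiple of a primed partition. Hence $c(XY)=c(X)c(Y)$ and
$$M(XY)=c(X)M(Y)+c(Y)M(X)+M(X)\Gamma M(Y).$$
This proves the claim for $c$ and $\rho_3$.

For $\rho_2$, identify $a$ with $b$ throughout. This commutes with gluing and replaces the pair $M,M'$ by $\overline M$. The same calculation then applies with $\Delta$ in place of $\Gamma$. ∎

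Put $\tau=-(q-1)/(q-2)$, which is nonzero. We use three boxes.

- The box $L$ is a single edge $st$ of weight $-1$. Its signature is $\langle\circ,\circ\rangle-\mathbf 1$.
- The box $B$ has $s=t$ and a single edge $sb$ of weight $1-q$. Its signature is $\mathbf 1+(1-q)\langle b,b\rangle$.
- The box $S$ has an inner vertex joined to $s$, $t$ and $a$ by edges of weights $1-q$, $-1$ and $-1$, respectively. It also has an edge $st$ of weight $\tau$, drawn south of the inner vertex. The terminal $b$ is isolated.

The three edges at the inner vertex of $S$ have signature
$$-[s|t|a]+(q-1)[sa|t]+[ta|s]+(q-1)[st|a]+(1-q)[sta].$$
Adding the edge $st$ leaves the first three coefficients unchanged. It changes the last two to
$$(1+\tau)(q-1)-\tau=0\qquad\text{and}\qquad(1+\tau)(1-q)+\tau q=1-q+\tau .$$
So $c(S)=0$ and $M'(S)=0$. The matrix $M(S)$ vanishes in row $b$ and column $b$, and on the states $a,\circ$ it equals
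$$\overline M(S)=\begin{pmatrix}1-q+\tau&q-1\\1&-1\end{pmatrix}.$$
This matrix has determinant $-\tau$ and sends $(1,1)^{\mathsf T}$ to $(\tau,0)^{\mathsf T}$.

**Claim 3.5.** *The box $C_0=SBLSBS$ is a crossover box, and $\rho_2(C_0)$ is invertible.*

*Proof.* Let $e_a,e_b,e_\circ$ be the standard basis of $K^3$, and let $P$ be the plane spanned by $e_a$ and $e_\circ$. The image of $\rho_3(S)$ lies in $P$.

For $\xi=(\xi_a,0,\xi_\circ)^{\mathsf T}\in P$ we have
$$\rho_3(B)\xi=(\xi_a,\ (1-q)\xi_\circ,\ \xi_\circ)^{\mathsf T}.$$
After multiplication by $\Gamma$, the coordinates $a$ and $\circ$ of this vector both equal $\xi_a+\xi_\circ$. Therefore
$$\rho_3(SB)\,\xi=\tau(\xi_a+\xi_\circ)\,e_a\qquad(\xi\in P). \tag{3.1}$$
It follows that the image of $\rho_3(SBS)$ lies in the span of $e_a$. Next, $\rho_3(L)e_a=e_\circ-e_a$, and $\rho_3(SB)$ annihilates this vector by (3.1). Hence $\rho_3(C_0)=0$.

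Since $c(S)=0$, we have $c(C_0)=0$. Thus $M(C_0)\Gamma=0$, and $M(C_0)=0$ because $q\ne2$.

Finally, $\det\rho_2(S)=-\tau(q-1)$, and
$$\rho_2(B)=\begin{pmatrix}2-q&1-q\\0&1\end{pmatrix},\qquad \rho_2(L)=\begin{pmatrix}-1&0\\1&q-1\end{pmatrix}.$$
All three matrices are invertible. ∎

Let $r$ be the order of $\rho_2(C_0)$ in the finite group $\mathrm{GL}_2(K)$, and put $C=C_0^{\,r}$. Then $c(C)=0$, $\rho_3(C)=0$ and $\rho_2(C)=I$. So $M(C)=0$ and $M'(C)=\Delta^{-1}$. ∎

We next describe the hard problem that the box will simulate. For a graph $H$ with a number $z_u$ at each vertex $u$, called its *activity*, let
$$I(H;z)=\sum_{J\text{ independent}}\ \prod_{u\in J}z_u .$$

**Lemma 3.6.** *Computing $I(H;z)\bmod p$ is $\#_p\mathsf P$-hard for connected simple planar graphs with activities in $\{0,1,-1\}$.*

*Proof.* Take the incidence graph of an instance of Pl-1-Ex3MonoSat. Give each variable activity $1$ and each clause activity $-1$. Join the three variables of each clause in pairs, as in the reduction RED1 of [HMRS98], and delete duplicate edges. The new edges can be drawn alongside the three edges at the clause, so the graph stays planar.

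An independent set of variables is an assignment with at most one true variable in each clause. A clause vertex can be added to it exactly when that clause has no true variable. Each such clause contributes a factor $1-1=0$. So $I(H;z)$ is the number of solutions, and Theorem 2.6 applies.

To make the graph connected, add a vertex of activity $0$ joined to one outer vertex of each component. ∎

**Lemma 3.7.** *Let $H$ and $z$ be as in Lemma 3.6, and let $\alpha,\beta,\mu\in K\setminus\{0\}$. Give each edge the matrix $W=\left(\begin{smallmatrix}0&\alpha\\ \alpha&\beta\end{smallmatrix}\right)$, indexed by $\{0,1\}$. Put $\lambda_u=\mu z_u(\beta/\alpha)^{\deg u}$. Then*
$$\sum_{\sigma:V(H)\to\{0,1\}}\ \prod_{\sigma(u)=0}\lambda_u\prod_{\sigma(u)=1}\mu\prod_{uu'\in E(H)}W_{\sigma(u)\sigma(u')}=\mu^{|V(H)|}\beta^{|E(H)|}\,I(H;z).$$

*Proof.* A term vanishes unless $J=\sigma^{-1}(0)$ is independent. In that case exactly $\sum_{u\in J}\deg u$ edges contribute $\alpha$, and the others contribute $\beta$. ∎

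**Theorem 3.8.** *If $q\notin\{1,2\}$, computing $Z(G)$ for planar graphs with weights in $K$ is $\#_p\mathsf P$-hard.*

*Proof.* Let $C$ be the box of Theorem 3.3. By Claim 3.4, $LC$ is a crossover box, and its matrix is
$$M'=\rho_2(L)\Delta^{-1}=\frac1{q-1}\begin{pmatrix}-q&1\\1&q-2\end{pmatrix}.$$
Let $H$ and $z$ be as in Lemma 3.6, and embed $H$ in the plane. Take $\lambda_u$ from Lemma 3.7 with $\alpha=1$, $\beta=(q-2)/(q-1)$ and $\mu=q-1$.

**Step 1: the graph.** Put a *ground vertex* in each face of $H$. Replace each edge $uu'$ by a copy of $LC$ with $s=u$ and $t=u'$. Identify $a$ and $b$ with the ground vertices of the faces on the two sides of the edge; these coincide if the edge is a bridge. In other words, superimpose $H$ on its dual and put a box at each crossing.

Then join each vertex $u$ of $H$ to the ground vertex of an incident face by an edge of weight $\lambda_u-1$. The resulting graph $G$ is planar and has size linear in that of $H$.

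**Step 2: its random-cluster sum.** Choose one term from the signature of each box. Every term joins the two ground vertices of its box, and the dual of $H$ is connected. So all ground vertices lie in one block. Each vertex $u$ of $H$ is either in this block or alone, and the exponent of $q$ is the number that are alone.

Let $g_1,\dots,g_d\in\{a,\circ\}$ be the states chosen at $u$ by its incident boxes. Sum over the presence or absence of the edge from $u$ to the ground. The vertex $u$ then contributes $\lambda_u$ if some $g_j$ equals $a$, and $q+\lambda_u-1$ otherwise. In both cases the contribution equals
$$\lambda_u\prod_j\Phi_{0g_j}+(q-1)\prod_j\Phi_{1g_j},\qquad\text{where }\ \Phi=\begin{pmatrix}1&1\\0&1\end{pmatrix}$$
has rows $0,1$ and columns $a,\circ$.

Expand the product of these contributions, writing $\sigma(u)\in\{0,1\}$ for the summand chosen at $u$. Summing over the terms of each box gives the edge matrix
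$$\Phi M'\Phi^{\mathsf T}=\begin{pmatrix}0&1\\1&\frac{q-2}{q-1}\end{pmatrix}.$$
Thus $Z(G)$ is the sum in Lemma 3.7, which is a known nonzero multiple of $I(H;z)$. Lemma 3.6 completes the proof. ∎

## 4. Tutte evaluation problems

### 4.1. Overview of the proofs

Theorem 3.8 allows arbitrary weights from a subfield, whereas the Tutte polynomial has only the weight $v$. We first show that $v$ generates a whole subfield of weights, except at points already known to be easy. This settles the planar case. For general graphs only the curve $q=2$ remains. There we use a single ground vertex adjacent to everything, so no crossover box is needed.

### 4.2. Available weights

The weight $0$ is available by the gadget with no edges, and $v$ by a single edge. If $w$ and $w'$ are available, then parallel composition gives the weight
$$(1+w)(1+w')-1.$$
Series composition has signature $(q+w+w')[s|t]+ww'[st]$. So it gives the weight
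$$\frac{ww'}{q+w+w'}\qquad\text{whenever }q+w+w'\ne0 .$$
Let $\Omega$ be the smallest subset of $F$ that contains $0$ and $v$ and is closed under these two operations. All of its elements are available.

**Lemma 4.1.** *Suppose $y\neq1$ and $q\ne1$. Then at least one of the following holds.*

1. *$\Omega$ is a subfield of $F$ containing $q$.*
2. *$(x,y)$ is $(-1,-1)$ or $(\omega,\omega^2)$ with $\omega^2+\omega+1=0$.*
3. *$q=2$ and $y^5=y$.*

*Proof.* Let $N=|\Omega|\geq2$. The nonzero elements of $1+\Omega$ are closed under multiplication. Hence they form the group of $n$th roots of unity for some $n$ prime to $p$. We have $N=n+\varepsilon$, where $\varepsilon=1$ if $-1\in\Omega$ and $\varepsilon=0$ otherwise.

If $N$ is a power of $p$, then $n=N-1$. In that case $1+\Omega$ is the set of roots of $X^N-X$, so $\Omega$ is the subfield of order $N$.

Put $U=\{0\}\cup\{1/w: w\in\Omega,\ w\neq0\}$. This set has $N$ elements. By the series rule it is closed under
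$$(u,u')\mapsto u+u'+quu'.$$
If $q=0$, then $U$ is an additive group. So $N$ is a power of $p$, and alternative 1 holds.

Assume now that $q\ne0$. The map $u\mapsto1+qu$ turns the operation on $U$ into multiplication. So the nonzero elements of $1+qU$ are the $m$th roots of unity for some $m$ prime to $p$. We have $N=m+\varepsilon'$, where $\varepsilon'=1$ if $-q\in\Omega$ and $\varepsilon'=0$ otherwise.

We now have two polynomials of degree $N$ whose root set is $U$:
$$u\big((u+1)^n-u^n\big)(u+1)^\varepsilon\qquad\text{and}\qquad\big((1+qu)^m-1\big)(1+qu)^{\varepsilon'}.$$
They are proportional. That is, for some $\gamma\neq0$,
$$\gamma\,\big(u(u+1)^N-u^{N+1}-\varepsilon u^N\big)=(1+qu)^N-(1+qu)^{\varepsilon'} .$$
The coefficient of $u$ gives $\gamma=qm$. The coefficients of $u^N$ and of $u^j$ then give the following equations in $F$:
$$mn=q^{N-1}, \tag{4.1}$$
$$m\binom N{j-1}=q^{j-1}\binom Nj\qquad(2\le j\le N-1). \tag{4.2}$$

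Suppose $p$ divides $N$. By (4.2), $p$ divides $\binom Nj$ for all $1\le j\le N-1$, so $N$ is a power of $p$. Hence $\Omega$ is a subfield. Also $\varepsilon'=1$, because $m$ is prime to $p$. Thus $q\in\Omega$, and alternative 1 holds.

Suppose $p$ does not divide $N$. By (4.2), none of these binomial coefficients vanishes in $F$. Using $j\binom Nj=(N+1-j)\binom N{j-1}$, we obtain
$$jm=(N+1-j)\,q^{j-1}\qquad(2\le j\le N-1). \tag{4.3}$$
Recall that $y\in1+\Omega$ and $y\neq1$, and that $q$ and $y$ determine $x$.

**Case 1: $N=2$.** By (4.1), $q=mn$ with $m,n\in\{1,2\}$, not both $1$. If $m=n=2$, then $q=4$ and $y=-1$, so $x=-1$. Otherwise $q=2$ and $y\in\{0,-1\}$.

**Case 2: $N=3$.** Equation (4.2) gives $m=q$, and then (4.1) gives $n=q$. If $n=3$, then $q=3$ and $y$ is a primitive cube root of unity, so $x=y^2$. If $n=2$, then $q=2$ and $y\in\{0,-1\}$.

**Case 3: $N\ge4$ and $m=N$.** For $j=2,3$, equation (4.3) reads
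$$2N=(N-1)q,\qquad 3N=(N-2)q^2 .$$
Eliminating $q$ and dividing by $N$ gives $(N-3)(N+1)=0$ in $F$.

If $N=-1$ in $F$, the two equations become $2q=2$ and $3q^2=3$. They force $q=1$ in every characteristic, which is excluded.

Otherwise $N=3\neq-1$ in $F$. Then $p$ is odd and $N\ne4$, so $N\geq5$. Equation (4.3) with $j=4$ now gives $4m=0$, which is impossible. So this case does not occur.

**Case 4: $N\ge4$ and $m=N-1$.** Equation (4.3) with $j=2$ gives $q=2$, so $p$ is odd. With $j=3$ it gives $3(N-1)=4(N-2)$, so $N=5$ and $m=4$ in $F$. In particular $N\neq4$.

If $N\geq6$, then $j=5$ gives $20=16$, which is false. Hence $N=5$. By (4.1), $4n=16$, and since $n\in\{4,5\}$ we get $n=4$. Therefore $y^5=y$. ∎

### 4.3. Planar graphs

**Theorem 4.2.** *$\text{Pl-Tutte}(x,y)$ is solvable in polynomial time if $q\in\{1,2\}$, or if $(x,y)$ is $(1,1)$, $(-1,-1)$ or $(\omega,\omega^2)$ with $\omega^2+\omega+1=0$. Otherwise it is $\#_p\mathsf P$-hard.*

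*Proof.* **Easy points.** We may assume that $G$ is connected. The Tutte polynomial has integer coefficients, so evaluating it commutes with ring homomorphisms. At each point in rows 2 and 3 of Table 1, we apply Theorem 2.7(1) and map the answer from $\mathbb Z$, $\mathbb Z[i]$ or $\mathbb Z[\omega]$ to $F$. This covers $(1,1)$ and works for all graphs.

At any other point we may assume $y\ne1$, by passing to the dual graph if necessary. If $q=1$, then $Z(G)=y^{|E|}$, and (2.1) gives $T$. This also works for all graphs, since $q=1$ implies $y\neq1$.

If $q=2$, let $\zeta$ be a primitive complex root of unity of order $|F|-1$. Choose a surjective homomorphism $\mathbb Z[\zeta]\to F$ and a preimage $w$ of $v$. The sum in Theorem 2.7(2) maps to $Z(G)$, and (2.1) again gives $T$.

**Hard points.** The list of easy points is symmetric in $x$ and $y$ and contains $(1,1)$. So by duality we may assume $y\ne1$. Alternatives 2 and 3 of Lemma 4.1 are excluded. Hence $\Omega$ is a subfield containing $q$, and all of its elements are available. Apply Theorem 3.8 with $K=\Omega$, and then the substitution described after Definition 2.5. ∎

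### 4.4. General graphs

We first give the algorithm for the additional easy line. It uses the classical passage from even subgraphs to perfect matchings [Ka63, Fi66]. Planarity is normally needed there to control signs, and in characteristic $2$ there are no signs.

**Lemma 4.3.** *If $p=2$, then $\mathrm{Tutte}(x,1)$ is solvable in polynomial time for every $x\in F$.*

*Proof.* The point $(1,1)$ was treated above, so let $x\ne1$. Call an edge set *even* if every vertex has even degree in it. A set $A$ has $2^{|A|-|V|+k(A)}$ even subsets, and this number is odd exactly when $A$ is a forest. Writing $x=1+(x-1)$ and expanding, we get
$$\sum_{D\text{ even}}x^{|E\setminus D|}=\sum_{A\text{ forest}}(x-1)^{|E\setminus A|}=(x-1)^{|E|-|V|+k(E)}\,T(G;x,1).$$
It remains to compute the left side.

Form a graph whose vertices are the half-edges of $G$. Join the two halves of each edge by a link of weight $x$. Join every two half-edges at a common vertex by a link of weight $1$.

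A perfect matching of this graph uses the links of the first kind for some set $E\setminus D$. It then pairs the half-edges of $D$ at each vertex. This is possible only if $D$ is even, and then the number of pairings is a product of odd numbers. So the left side is the weighted sum of all perfect matchings.

In characteristic $2$ this sum is the Pfaffian of the weighted adjacency matrix. Its square is the determinant of that matrix, and squaring is a bijection of $F$. ∎

**Theorem 4.4.** *$\mathrm{Tutte}(x,y)$ is solvable in polynomial time at the points in rows 1–4 of Table 1. At every other point it is $\#_p\mathsf P$-hard.*

*Proof.* The algorithms are those of Theorem 4.2 and Lemma 4.3. Now take a point outside rows 1–4. If $q\ne2$, Theorem 4.2 gives hardness. So let $q=2$.

We have $y\neq1$, since otherwise $2=0$ and the point is in row 4. The values $y=0$, $y=-1$ and $y^2=-1$ give $x=-1$, $x=0$ and $x=-y$, respectively, and these points are in row 3. Hence $y\ne0$ and $y^4\ne1$. By Lemma 4.1, $K=\Omega$ is a subfield of available weights, and it contains $y$.

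For $q=2$ and any weighted graph with a distinguished vertex $o$,
$$Z(G)=\sum_{\substack{\sigma:V\to\{0,1\}\\ \sigma(o)=0}}\ \prod_{e=uu'\in E}\big(1+w_e\,[\sigma(u)=\sigma(u')]\big). \tag{4.4}$$
To see this, expand the product. There are $2^{k(A)-1}$ maps $\sigma$ with $\sigma(o)=0$ that are constant on the components of $(V,A)$.

Let $H$ and $z$ be as in Lemma 3.6, and add a new vertex $o$. Replace each edge of $H$ by a path of two edges of weight $v$. Join the middle vertex of this path to $o$ by an edge of weight $-y^{-2}-1$. Summing (4.4) over the value at the middle vertex gives the edge matrix
$$\begin{pmatrix}y&1\\1&y\end{pmatrix}\begin{pmatrix}-y^{-2}&0\\0&1\end{pmatrix}\begin{pmatrix}y&1\\1&y\end{pmatrix}=\begin{pmatrix}0&y-y^{-1}\\y-y^{-1}&y^2-y^{-2}\end{pmatrix}.$$
The entries $\alpha=y-y^{-1}$ and $\beta=y^2-y^{-2}$ are nonzero.

Take $\lambda_u$ from Lemma 3.7 with $\mu=1$, and join each vertex $u$ of $H$ to $o$ by an edge of weight $\lambda_u-1$. Then $Z(G)=\beta^{|E(H)|}I(H;z)$. All weights lie in $K$, so hardness follows from Lemma 3.6. ∎

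## 5. Simple graphs and modular counting problems

Loops and parallel edges are not needed for hardness.

**Theorem 5.1.** *The hardness statements of Theorems 4.2 and 4.4 hold for simple graphs of girth at least any fixed constant.*

*Proof.* Choose a large constant $j$ with $j\equiv1\pmod{p(|F|-1)}$, and replace every edge by a path of $j$ edges. This preserves planarity. Note that $w^j=w$ for all $w\in F$.

Suppose $y\neq1$. By induction on its length, the path has signature $d\,[s|t]+v^j[st]$, where
$$d=\frac{(q+v)^j-v^j}{q}\quad\text{if }q\neq0,\qquad d=jv^{j-1}\quad\text{if }q=0 .$$
In both cases $d=1$. So $Z$ is unchanged.

Suppose $y=1$, so that $x\ne1$ at a hard point. Up to a known nonzero factor, $T(G;x,1)$ is the sum of $u^{|A|}$ over all forests $A$, where $u=1/(x-1)$. A path contributes $u^j=u$ when all of its edges are chosen, and $(1+u)^j-u^j=1$ otherwise. So this sum is unchanged as well. ∎

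**Corollary 5.2.** *Let $p$ be a prime and let $\ell\geq3$ be an integer. For simple planar graphs, the following problems are $\#_p\mathsf P$-hard under the stated condition, and are solvable in polynomial time otherwise.*

1. *Counting proper $\ell$-colorings modulo $p$, when $p\nmid \ell(\ell-1)(\ell-2)$.*
2. *Counting forests, or connected spanning subgraphs, modulo $p$, when $p\geq3$.*
3. *Counting acyclic orientations modulo $p$, when $p\ge5$.*

*Proof.* The number of $\ell$-colorings is $(-1)^{|V|-k(E)}\ell^{k(E)}T(G;1-\ell,0)$. It vanishes modulo $p$ if $p$ divides $\ell$. Otherwise the factor in front of $T$ is invertible, and $q=\ell$.

For connected graphs, the remaining three counts are $T(G;2,1)$, $T(G;1,2)$ and $T(G;2,0)$. At these points $q$ equals $0$, $0$ and $-1$. Apply Theorems 4.2 and 5.1. ∎

Up to a monomial factor, $T(G;-\theta,-\theta^{-1})$ is the Jones polynomial of the alternating link associated with a connected plane graph $G$ [Th87].

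**Corollary 5.3.** *Let $\theta\in F\setminus\{0\}$. The problem $\text{Pl-Tutte}(-\theta,-\theta^{-1})$ is solvable in polynomial time if $\theta^4=1$ or $\theta^6=1$. Otherwise it is $\#_p\mathsf P$-hard.*

*Proof.* Here $q=2+\theta+\theta^{-1}$. The conditions $q=1$ and $q=2$ become $\theta^2+\theta+1=0$ and $\theta^2+1=0$. The remaining easy points of Theorem 4.2 correspond to $\theta=\pm1$ and $\theta^2-\theta+1=0$. ∎

## 6. Conclusions and open problems

We have classified the evaluations of the Tutte polynomial over every finite field. For planar graphs, reduction modulo $p$ creates no easy points beyond those inherited from characteristic $0$. For general graphs it creates one easy line, in characteristic $2$. Two parts of the proof may be useful elsewhere.

1. The crossover box lets a ground connection pass across every edge of a plane graph. It thereby supplies arbitrary vertex weights without destroying planarity. Its construction uses only that $q-1$ and $q-2$ are invertible and that the field is finite.
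2. Lemma 4.1 substitutes for interpolation. It shows that a set of weights closed under both series and parallel composition is a subfield, apart from a few small exceptions.

The following questions remain.

1. What is the classification modulo a prime power $p^e$? Our hard points remain hard, but a point that is easy modulo $p$ need not be easy modulo $p^2$ by any argument given here.
2. Which points remain hard for planar graphs of maximum degree three? Our ground vertices and weight gadgets may have large degree.
3. Do similar boxes give a dichotomy for planar Boolean counting constraint satisfaction problems over finite fields?
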